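# Moving solitons with quantized velocities between three dispersion curves

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The model of Grimshaw, Malomed and Gottwald couples two counter-propagating waves to a third wave with zero group velocity. The solitons found in it so far (regular ones, cuspons and peakons) are all at rest. We prove that it also supports smooth moving solitons. For nonlinear coefficients of the optical sign and of any size, we first find the exact frequency range in which a continuous standing soliton exists. In the rest of the lower gap the standing solution terminates at a fold. Under one explicit inequality, which allows any strength of the linear coupling, we show that each such frequency carries infinitely many exponentially localized moving solitons. Their velocities obey a law $v_n\sim{\rm const}/n$, and the constant and the limiting profile are determined. When the self-phase modulation of the third wave is weak, these solitons approximate the cuspons. We also find moving solitons in closed form, and show that the model does not admit finite-time collapse.

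## 1 Introduction

### 1.1 The model system

A linear coupling between two waves opens a gap in their spectrum, and a cubic nonlinearity fills it with solitons. In the two-wave model these are known exactly at every admissible velocity [1]. Grimshaw, Malomed and Gottwald [2] introduced the corresponding model for three nearly intersecting dispersion curves, which arises for triple Bragg gratings and for internal waves:

$$i(\partial_t-\partial_x)u_1+u_2+\kappa u_3+N_1u_1=0, \tag{1}$$

$$i(\partial_t+\partial_x)u_2+u_1+\kappa u_3+N_2u_2=0, \tag{2}$$

$$i\partial_tu_3+\kappa(u_1+u_2)+N_3u_3=\omega_0u_3. \tag{3}$$

Here $\kappa>0$ and

$$N_{1,2}=\alpha^2\left(\sigma_1|u_{1,2}|^2+|u_{2,1}|^2\right)+\alpha|u_3|^2,\qquad N_3=\sigma_3|u_3|^2+\alpha\left(|u_1|^2+|u_2|^2\right).$$

The coefficients $\sigma_{1,3}$ describe self-phase modulation (SPM). Except in subsections 1.2 and 2.4 we take the optical signs $\alpha>0$, $\sigma_1\ge0$, $\sigma_3>0$. The usual Kerr medium corresponds, after rescaling, to $\alpha=1$, $\sigma_1=\sigma_3=1/2$.

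For $\sigma_3=0$, Ref. [2] gives the standing solitons exactly. They are either regular or cuspons. For small $\sigma_3<0$ it finds that the cuspons become peakons, while for small $\sigma_3>0$ it finds nothing to replace them. Moving solitons were left open there, with the suggestion that slow ones would resemble the singular solitons with a smoothed center. We know of no later treatment of this question.

The difficulty is that the gaps close at any nonzero velocity, so a moving soliton must be *embedded* in the continuous spectrum. Embedded solitons, including moving ones, are known in other grating models, mostly from computations [3]. Infinite sequences of them have been predicted by formal asymptotics, through a Bohr–Sommerfeld rule [4] or through complex singularities [5]. Our argument also rests on a phase count, and it uses the standard adiabatic invariance of area [6]. Related slow–fast problems are the passage of a driven Kerr oscillator through a fold [7] and periodic orbits near separatrices and bifurcating slow manifolds [8]. Here the oscillator acts back on its drive, and its subsequent large oscillations must be controlled all the way to the soliton's center.

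Section 2 determines the standing solitons for arbitrary positive SPM and gives moving solitons in closed form. Section 3 proves the main result, Theorem 2. No numerical results are used.

### 1.2 Absence of spatiotemporal collapse

Simulations in Ref. [2] indicated that $\max|u_1|^2$ can diverge in finite time for a perturbed cuspon. This cannot happen in Eqs. (1)–(3), whatever the signs of the nonlinear coefficients. We adapt the argument along characteristics known for two waves [9], allowing $u_3$ to be unbounded, as it is in a cuspon.

Let the equations hold in integrated form along their characteristics. Suppose that $u_3(\cdot,0)\in L^2$ and that $M(t)=\max_{j=1,2}\sup_x|u_j|$ is locally bounded on $[0,t_*)$. The $N_j$ are real, so they do not change the moduli. Equation (3) therefore gives

$$|u_3(x,t)|\le|u_3(x,0)|+2\kappa\int_0^tM(s)\,ds.$$

Insert this into Eqs. (1) and (2), integrate along their characteristics, and use the Cauchy–Schwarz inequality:

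$$M(t)\le M(0)+\kappa\sqrt t\,\|u_3(\cdot,0)\|_2+\int_0^t\left[1+2\kappa^2(t-s)\right]M(s)\,ds.$$

Comparison with an exponential yields

$$M(t)\le\left[M(0)+\kappa\sqrt t\,\|u_3(\cdot,0)\|_2\right]e^{kt},\qquad k=\tfrac12\left(1+\sqrt{1+8\kappa^2}\right). \tag{4}$$

Thus $M$ cannot diverge at a finite $t_*$. The bound applies to cuspon data, for which $|u_3|^2\sim|x|^{-2/3}$ is integrable.

## 2 Analytical solutions

### 2.1 The dispersion relation

We look for solutions $u_j=U_j(\xi)e^{-i\omega t}$ with $\xi=x-vt$. The symmetry $x\to-x$, $u_1\leftrightarrow u_2$ allows us to take $v\ge0$. Put

$$\mu=1-\omega,\qquad\Delta=\omega_0-\omega,\qquad\beta=\alpha^2(1+\sigma_1),\qquad\sigma=\sigma_3.$$

Linear solutions proportional to $e^{z\xi}$ require $\det P(z,v)=0$, where

$$P(z,v)=\begin{pmatrix}i(1+v)z-\omega&-1&-\kappa\\-1&-i(1-v)z-\omega&-\kappa\\-\kappa&-\kappa&ivz+\Delta\end{pmatrix}.$$

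At $v=0$,

$$\det P=\Delta(z^2-\lambda_0^2),\qquad\lambda_0^2=\mu\left(1+\omega+2\kappa^2/\Delta\right). \tag{5}$$

The gaps are given by $\lambda_0^2>0$. In the upper gap $\Delta<0$. In the lower gap $\Delta>0$ and $0<\mu<2(1+\kappa^2/\Delta)$.

For small $v>0$ and $\omega$ in a gap, there is a simple root $z(v)$ near $\lambda_0>0$, a root $-z(v)^*$, and a third, purely imaginary root. The last one represents radiation in resonance with the soliton.

### 2.2 Traveling waves

The profile equations are

$$ic_jU_j'=\partial\mathcal H/\partial U_j^*,\qquad(c_1,c_2,c_3)=(1+v,\;v-1,\;v), \tag{6}$$

$$\mathcal H=\omega\left(|U_1|^2+|U_2|^2\right)-\Delta|U_3|^2+2\,{\rm Re}\left[U_1^*U_2+\kappa U_3^*(U_1+U_2)\right]+\tfrac12\sum_jN_j|U_j|^2.$$

Both $\mathcal H$ and $\sum c_j|U_j|^2$ are conserved, and they vanish for solutions decaying at $-\infty$. For such solutions write

$$U_{1,2}=A_{1,2}e^{i(\chi\pm\phi/2)},\qquad U_3=we^{i\chi},\qquad A_1^2+A_2^2=2S,$$

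$$Z=p+iq=\sqrt S\,e^{i\phi/2},\qquad w=a+ib,\qquad W=|w|^2,\qquad D=\Delta-2\alpha S.$$

The second conservation law gives $A_{1,2}^2=S\mp v(S+W/2)$. Computing $U_{1,2}'/U_{1,2}$ from Eq. (6), we find

$$iZ'=(\omega+\beta S+\alpha W)Z+Z^*+\kappa a+O(v),\qquad\chi'=-\kappa qb/S+O(v).$$

The system therefore reduces to

$$p'=\tfrac14H_q+O(v),\quad q'=-\tfrac14H_p+O(v),\quad ivw'=\partial H/\partial w^*+O(v),\quad H=O(v), \tag{7}$$

$$H(Z,w)=4p^2-2\mu S+\beta S^2+4\kappa pa-DW+\tfrac12\sigma W^2. \tag{8}$$

On compact sets with $S>0$, each remainder is $v$ times an analytic function of $(p,q,a,b,v)$. The quartic part of $H$ is $Q=\beta S^2+2\alpha SW+\sigma W^2/2$. It is positive, so the sublevel sets of $H$ are compact.

Introduce

$$y=p/S,\qquad g=\Delta-\sigma W/2.$$

Direct differentiation and use of $H=O(v)$ give, up to $O(v)$,

$$S'=-2q(2p+\kappa a), \tag{9}$$

$$y'=\frac{q}{2S^2}\left(\beta S^2+4p^2+gW\right), \tag{10}$$

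$$-S\phi'=\beta S^2+gW-2\kappa pa. \tag{11}$$

Equations (6) are invariant under the reflection $U(\xi)\to e^{i\theta}U^*(2\xi_1-\xi)$. At a point where

$$p=0,\qquad a=0, \tag{12}$$

the vector $U$ is real up to a common phase. For $v>0$, uniqueness then makes the solution symmetric about that point. If it decays at $-\infty$, it is a soliton. Conversely, a solution symmetric about a zero of $p$ satisfies (12) there. We call an exponentially localized soliton *fundamental* if it is symmetric about the first zero of $p$.

### 2.3 Standing solitons, the case $\sigma_3>0$

In the lower gap set $S_{01}=2\mu/\beta$ and $S_{\rm cr}=\Delta/2\alpha$. For $0\le S\le S_{01}$ let $D_*(S)\ge0$ solve

$$\frac{D_*^2}{6\sigma}+\frac{4D_*^3}{27\sigma\kappa^2}=2\mu S-\beta S^2,$$

and define

$$\Delta_*=\max_{0\le S\le S_{01}}\left[2\alpha S+D_*(S)\right]. \tag{13}$$

**Theorem 1.** *Every frequency of the upper gap carries a smooth standing soliton. A frequency of the lower gap carries a continuous standing soliton if and only if $\Delta\ge\Delta_*$. In the upper gap, and for $\Delta>\Delta_*$, the soliton is smooth and is unique among continuous ones, up to translation and phase.*

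*Proof.* At $v=0$ the third equation is

$$(D-\sigma W)w=2\kappa p. \tag{14}$$

Near $U=0$ the field $U_3$ is a smooth function of $U_{1,2}$. By (5), the resulting equations have a hyperbolic equilibrium whose unstable manifold consists of the phase rotations of one orbit. This orbit may be taken with $U_1=U_2^*=Z$ and $w$ real. It continues uniquely as long as $w$ is a nondegenerate root of (14).

In the upper gap $D<0$, so the root is always unique and nondegenerate, and $Z$ obeys a planar Hamiltonian system. The zero level of its Hamiltonian is compact. Since $pH_p+qH_q+aH_a=2H+2Q$, that level contains no equilibrium except the origin. The separatrix therefore returns to the origin.

In the lower gap, consider the region

$$0\le S\le S_{\rm cr},\qquad0\le p\le p_*(S)\equiv\sqrt{D^3/(27\sigma\kappa^2)}.$$

Let $w_l$ be the root of (14) in $[0,\sqrt{D/3\sigma}\,]$, and put $K(p,S)=H(Z,w_l)$. The root is degenerate exactly at $p=p_*$. We have $K_p=8p+4\kappa w_l$ and $K(0,S)=\beta S(S-S_{01})$, while

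$$G(S)\equiv K(p_*,S)=\beta S^2-2\mu S+\frac{D^2}{6\sigma}+\frac{4D^3}{27\sigma\kappa^2}. \tag{15}$$

Thus $K=0$ has a unique root $p=p_l(S)$ precisely when $S\le S_{01}$ and $G(S)\ge0$.

The function $H$ increases with real $w$ on $[0,w_l]$, and this interval contains $2\kappa p/\Delta$. Hence $K\ge4p^2(1+\kappa^2/\Delta)-2\mu S$, and the gap condition gives $p_l^2<S$. The unstable orbit is consequently

$$p=p_l(S),\qquad q=-\sqrt{S-p_l^2},\qquad\xi=\int\frac{dS}{2|q|(2p_l+\kappa w_l)}. \tag{16}$$

We call it the *wing*.

If $\Delta\ge\Delta_*$, then $S_{01}\le S_{\rm cr}$ and $G\ge0$ on $[0,S_{01}]$. The wing reaches $p=w=0$ at $S=S_{01}$, and reflection completes the soliton. For $\Delta>\Delta_*$ we have $G>0$ there, so no degeneracy occurs.

If $\Delta<\Delta_*$, the convex function $G$ is positive at $0$ and negative somewhere in $(0,S_{\rm cr}]$. Its first zero $S_f$ is therefore simple, and $S_f<\min(S_{\rm cr},S_{01})$. The wing reaches $S_f$ at a finite $\xi=\xi_f$, with $S'>0$.

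There $p_*-p_l$ vanishes with a negative $\xi$-derivative, because $G'(S_f)<0$ and $K_p>0$. In any continuous extension $U_{1,2}$ would be continuously differentiable, so just beyond $\xi_f$ we would have $\kappa^2|U_1+U_2|^2>4D^3/27\sigma$. But the equation

$$W(D-\sigma W)^2=\kappa^2|U_1+U_2|^2$$

then has no root near $W=D/3\sigma$. No continuous extension exists. ∎

As $\sigma\to0$, the threshold tends to $2\alpha S_{01}$, the boundary of the cuspon region in Ref. [2]. For $\sigma>0$ it is strictly larger, since $D_*$ vanishes like a square root at $S_{01}$. Positive SPM thus removes some regular solitons as well as the cuspons.

Below, a subscript $f$ denotes values at the end of the wing, which we call the *fold*. In particular,

$$D_f=3\sigma w_f^2,\qquad\kappa p_f=\sigma w_f^3. \tag{17}$$

### 2.4 Moving solitons in closed form

In this subsection the nonlinear coefficients are arbitrary. For $0<v<1$ put

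$$m=\kappa(1+v)/v,\qquad\gamma=1+\kappa m,\qquad\varrho=\gamma(1+v)/(1-v).$$

We seek solutions with $U_3=mU_1$ and $|U_2|^2=\varrho I$, where $I=|U_1|^2$. Then $N_j=\nu_jI$ with constant $\nu_j$. The third equation of (6) coincides with the first if

$$\omega=(1+v)(\omega_0+\kappa^2)-v,\qquad v\nu_1=(1+v)\nu_3. \tag{18}$$

The remaining two equations are of the type solved in Ref. [1]. Define

$$B=\sqrt{\frac{\gamma}{1-v^2}},\qquad\Omega=\frac{2\omega+(\gamma-1)(1-v)}{2(1-v^2)},\qquad\nu=\frac{\nu_1}{1+v}+\frac{\nu_2}{1-v}.$$

Both $|U_1|$ and $|U_2|$ have logarithmic derivative $-B\sin\phi$, which is consistent with the ansatz. Also $\phi'=-2\Omega-2B\cos\phi-\nu I$. For $\nu>0$ and $|\Omega|<B$, a solution is

$$I=\frac{4\Lambda^2}{\nu(B\cosh2\Lambda\xi+\Omega)},\qquad\Lambda^2=B^2-\Omega^2,\qquad\phi=-\pi-\frac\nu2\int_0^\xi I\,d\xi. \tag{19}$$

The common phase follows by a quadrature.

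For example, in the case $\sigma_1=\sigma_3=0$ solved at rest in Ref. [2], the second condition in (18) gives

$$v=\frac{2-(\alpha-2)\kappa^2}{\alpha+(\alpha-2)\kappa^2}.$$

This lies in $(0,1)$ for $2<\alpha<2+2/\kappa^2$. The requirement $|\Omega|<B$ then selects a nonempty open interval of $\omega_0$.

## 3 Slowly moving solitons

### 3.1 The main result

Let $\mathcal A(Z)$ be the area of the set $\{w:H(Z,w)\le0\}$. It is continuous, because this set is locally uniformly bounded and the level sets of $H(Z,\cdot)$ have zero area. Put $\mathcal A_f=2\pi D_f/\sigma$.

**Theorem 2.** *Let $\omega$ belong to the lower gap, with $\Delta<\Delta_*$ and*

$$S_f\ge\tfrac49S_{\rm cr}. \tag{20}$$

*Then the level set $\mathcal A=\mathcal A_f$ contains an arc $\Gamma$ leading from $Z_f$ to the line $p=0$, and the following statements hold.*

*(a) For every sufficiently large integer $n$ there is an analytic fundamental soliton with frequency $\omega$ and velocity $v_n>0$, where*

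$$\lim_{n\to\infty}nv_n=4\int_\Gamma\frac{|dZ|}{|\nabla\mathcal A|}\in(0,\infty). \tag{21}$$

*(b) Center these solitons at $\xi=0$. Then $|U_{1,2}|^2$ converge uniformly to the even profile obtained by following the wing up to $Z_f$, following $\Gamma$ according to Eq. (24) below, and reflecting. Moreover, $|U_3(0)|^2\to2D_f/\sigma$.*

*(c) In some interval $0<v<v_0$, the velocities of fundamental solitons with frequency $\omega$ are isolated.*

Condition (20) is made explicit in subsection 3.6. For the proof, we show that the third wave starts to oscillate rapidly at the fold, while $Z$ follows $\Gamma$. The phase accumulated by $w$ diverges as $v\to0$, and so (12) is met infinitely often.

### 3.2 Oscillations of the third wave

Call $Z$ *simple* if $\Sigma(Z)=\{w:H(Z,w)=0\}$ is a single closed curve containing no critical point of $H(Z,\cdot)$. This is an open condition.

**Lemma 1.**

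*(i) On the wing $\mathcal A=2\pi D/\sigma$. In particular, $\mathcal A(Z_f)=\mathcal A_f$.*

*(ii) If $0<S\le S_f$ and $0\le y<y_f$, then $Z$ is simple and $\mathcal A>\mathcal A_f$.*

*(iii) If $S>S_f$, $p\ge0$, and either $\mathcal A=\mathcal A_f$ or $Z$ is close to $Z_f$, then $Z$ is simple.*

*Proof.* Where $K$ is defined, put $d=D-\sigma w_l^2\ge2\sigma w_l^2$. Equation (14) gives the identity

$$H(Z,w_l+\rho e^{i\vartheta})=K+\rho^2\left[\tfrac12\sigma(\rho+2w_l\cos\vartheta)^2-d\right]. \tag{22}$$

The set $H\le K$ is therefore the limaçon $\rho\le\sqrt{2d/\sigma}-2w_l\cos\vartheta$. Its area is $2\pi(d/\sigma+w_l^2)=2\pi D/\sigma$, which proves (i).

Outside the limaçon $\partial H/\partial\rho>0$. Thus $K<0$ implies that $Z$ is simple and $\mathcal A>2\pi D/\sigma$, whereas $K\ge0$ implies $\mathcal A\le2\pi D/\sigma$. Where $p\ge0$ and $K$ is not defined, the only critical point of $H(Z,\cdot)$ is its minimum, and $Z$ is simple as soon as $\mathcal A>0$.

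By (10), $y$ decreases along the wing. In case (ii) we therefore have $p<y_fS\le p_l(S)$, so $K<0$ and $\mathcal A>2\pi D/\sigma\ge\mathcal A_f$.

In case (iii) we have $\mathcal A>0$, and it suffices to show that $K<0$ wherever it is defined. This follows either from $\mathcal A_f>2\pi D/\sigma$ or, near $Z_f$, from $K\le G(S)<0$. ∎

The next lemma is the only place where (20) is used.

**Lemma 2.** *If $S>0$, $0\le y\le y_f$ and $\mathcal A(Z)\le\mathcal A_f$, then $g>0$ at every $w$ with $H(Z,w)\le0$.*

*Proof.* Put $r=\sqrt{2\Delta/\sigma}$, $\eta=\kappa y/\alpha$ and $\tau=\sigma w_f^2/\Delta$. Since $S_f/S_{\rm cr}=1-3\tau$, condition (20) says that $\tau\le5/27$. By (17),

$$r-\eta\ge w_f\left(\sqrt{\frac2\tau}-\frac{2\tau}{1-3\tau}\right)\ge w_f\left(\sqrt{\frac{54}5}-\frac56\right)>\sqrt6\,w_f. \tag{23}$$

Completing a square in (8), we write

$$H=E(Z)+2\alpha S|w+\eta|^2-gW,$$

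where $E$ does not depend on $w$.

Suppose that $H\le0$ at a point with $g\le0$, that is, with $|w|\ge r$. Then $E+2\alpha S(r-\eta)^2\le0$. On the disc $|w+\eta|\le r-\eta$ we have $|w|\le r$, hence $g\ge0$ and $H\le0$. By (23), $\mathcal A>6\pi w_f^2=\mathcal A_f$, a contradiction. ∎

For frozen simple $Z$, the third equation in (7) at leading order carries $w$ clockwise around $\Sigma(Z)$. Let $T(Z)$ be its period in the variable $\xi/v$, and let $\langle\cdot\rangle$ denote the average over a period.

**Lemma 3.** *On bounded intervals and within compact sets of simple points with $S>0$, the $Z$-component of (7) is approximated to $O(v)$ by the solution, with the same initial value, of*

$$p'=-\frac{\mathcal A_q}{2T},\qquad q'=\frac{\mathcal A_p}{2T}. \tag{24}$$

*This system conserves $\mathcal A$. If $q<0$ and $g>0$ on $\Sigma(Z)$, it satisfies*

$$y'<0,\qquad\phi'\le-\beta S. \tag{25}$$

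*Proof.* The first part is single-frequency averaging [6]. Let $\psi$ be the angle variable on the level curves near $\Sigma(Z)$. Since $H=O(v)$,

$$Z'=f(Z,\psi)+O(v),\qquad\psi'=\frac{2\pi}{vT(Z)}+O(1). \tag{26}$$

Write $f-\langle f\rangle=\partial_\psi F$ with $F$ periodic. Then $Z-vTF/2\pi$ solves $Z'=\langle f\rangle$ up to $O(v)$, and Gronwall's inequality applies. The speed of the frozen motion is $|\nabla_wH|/2$, so

$$\nabla\mathcal A=-\oint_\Sigma\frac{\nabla_ZH}{|\nabla_wH|}\,|dw|=-\frac T2\langle\nabla_ZH\rangle.$$

This gives (24).

The first inequality in (25) follows from (10). For the second, averaging the frozen equation for $b$ gives $2\kappa p=\langle(D-\sigma W)a\rangle$. Put $\bar a=\langle a\rangle$ and use $D-\sigma W=2g-2\Delta+D$. Then

$$\langle gW\rangle-2\kappa p\bar a=\left\langle g\,|w-\bar a|^2\right\rangle+\bar a^2\left\langle2\alpha S+\tfrac12\sigma W\right\rangle\ge0.$$

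The average of (11) now gives $\phi'\le-\beta S$. ∎

### 3.3 The tail and the wing

We need the unstable orbit uniformly in the singular limit $v\to0$. We construct it as an exponential series, as in the parameterization method [10]. Let $\lambda={\rm Re}\,z(v)$, and let $\mathbf e(v)$ be an analytic null vector of $P(z(v),v)$. Put

$$U=e^{z(v)\xi}\sum_{k\ge0}\mathbf f_ke^{2k\lambda\xi},\qquad\mathbf f_0=\varepsilon\,\mathbf e(v). \tag{27}$$

Equations (6) become

$$P\big(z(v)+2k\lambda,v\big)\mathbf f_k=\mathcal N_k(\mathbf f),\qquad k\ge1.$$

Here $\mathcal N_k$ is a cubic convolution with indices summing to $k-1$, so $\|\mathcal N(\mathbf f)\|_{\ell^1}\le C\|\mathbf f\|_{\ell^1}^3$.

The inverses of these matrices are bounded uniformly in $k\ge1$ and small $v\ge0$. Indeed, the last diagonal entry has real part $\Delta-v\,{\rm Im}\,z(v)\ge\Delta/2$. Eliminating the third component leaves $2ik\lambda\,{\rm diag}(1+v,v-1)+O(1)$, which settles all large $k$. The finitely many other $k$ are covered by (5) and continuity.

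For a fixed small $\varepsilon$, the contraction principle gives a solution bounded in $\ell^1$ uniformly in $v$. Each $\mathbf f_k$ is continuous at $v=0$. Hence (27) converges to its $v=0$ counterpart uniformly on $\xi\le\xi_0\equiv-1$. That counterpart is the beginning of the wing. On this half-line $U=\varepsilon e^{z(v)\xi}[\mathbf e(v)+O(\varepsilon^2)]$, so we may take $p>0$ and $q<0$ there.

For $v>0$ the inverses are $O(1/k)$, locally uniformly in $v$. They therefore depend analytically on $v$ as operators on $\ell^1$, and so does the solution. By subsection 2.1 and the unstable manifold theorem, every nonzero solution decaying exponentially at $-\infty$ is a translate and phase rotation of this one.

Denote its continuation by $(Z_v,w_v)$. As long as $S$ exceeds half of its limiting value at $\xi_0$, the relation $H=O(v)$ confines the orbit to a fixed compact set. The functions $Z_v$ are then uniformly Lipschitz.

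We next show that the orbit follows the wing on every interval $[\xi_0,\xi_f-\delta]$. There $w_l$ is a nondegenerate local maximum of $H(Z,\cdot)$. Put

$$\zeta=w-w_l(Z),\qquad L=H(Z,w_l)-H(Z,w_l+\zeta).$$

For small $\zeta$, the function $L$ is comparable to $|\zeta|^2$, and $\nabla_ZL=O(|\zeta|^2)$. Regarding $\zeta$ as a real vector, we have

$$\zeta'=v^{-1}J\nabla_\zeta L+h(Z)+O(|\zeta|+v),$$

where $J$ is a constant invertible skew matrix and $h$ is smooth. Consequently

$$L'=h\cdot\nabla_\zeta L+O(L+v)=v\,h\cdot J^{-1}\zeta'+O(L+v).$$

Since $Z'$ is bounded, integration by parts gives

$$L(\xi)\le L(\xi_0)+Cv+C\int_{\xi_0}^\xi L\,d\xi.$$

As $L(\xi_0)\to0$, Gronwall's inequality gives $\zeta\to0$ as long as the orbit remains near the wing. The equation for $Z$ then keeps it near the wing throughout the interval. Letting $\delta\to0$ and using the Lipschitz bound, we obtain $Z_v(\xi_f)\to Z_f$.

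### 3.4 The core

From any sequence $v\to0$, select a subsequence for which $Z_v$ converges uniformly up to a point slightly beyond $\xi_f$. Call the limit $Z(\xi)$.

By Lemmas 1(i) and 2, $g>0$ on the compact set $\{w:H(Z_f,w)\le0\}$. Equation (10) therefore bounds $y'$ above by a negative constant near the fold, uniformly in small $v$. Hence the limit has $y<y_f$ immediately after $\xi_f$.

Such points are simple by Lemma 1(ii) and (iii). By Lemma 3, the limit solves (24) there and keeps $\mathcal A$ constant. Continuity at $\xi_f$ identifies the constant as $\mathcal A_f$.

Continue this solution of (24). While $0\le y<y_f$, Lemma 1 shows that $S>S_f$ and that $Z$ is simple. Lemma 2 gives $g>0$, so (25) applies. Thus $\phi$ decreases from $\phi_f\in(-\pi,0)$, which keeps $q<0$, and $y$ continues to decrease.

The solution is bounded, and away from $\xi_f$ its limit points are simple by the same lemma. It therefore reaches $\phi=-\pi$, that is, $p=0$, at a point $\xi_c$ with

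$$0<\xi_c-\xi_f\le\frac{\pi+\phi_f}{\beta S_f}. \tag{28}$$

This part of the trajectory is the arc $\Gamma$.

The limit does not depend on the subsequence. Near $Z_f$ use $(y,S)$ as coordinates. In the part $y<y_f$ of a small rectangle, every point is simple and (24) has $y'\ne0$. Hence $\partial\mathcal A/\partial S\ne0$ at fixed $y$, and each $y$ admits at most one $S$ with $\mathcal A=\mathcal A_f$. Equation (24) then fixes the parametrization by $\xi$.

Thus $Z_v\to Z$ uniformly up to a point slightly beyond $\xi_c$. Near $\xi_c$, Eq. (10) gives $y'<0$ on the true orbit too. The first zero $\xi_v$ of $p$ is therefore simple, depends analytically on $v$, and tends to $\xi_c$.

At $p=0$ the curve $\Sigma$ is a circle about the origin, with area $\mathcal A_f$. It follows that

$$|w_v(\xi_v)|^2\to2D_f/\sigma>0. \tag{29}$$

### 3.5 Selection of the velocity

To count the rotations of $w$, we choose a reference point that the orbit never meets. For $p\ge0$ we have $H(Z,-|w|)\le H(Z,w)$. Also, the derivative of $H(Z,-s)$ changes sign at most once for $s>0$, from negative to positive. Since $\mathcal A>0$ along the limiting trajectory, the set of real $c\le0$ with $H(Z(\xi),c)<0$ is a nonempty interval. Near $\xi_c$ it contains zero.

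A partition of unity now gives a smooth function $c(\xi)\le0$, independent of $v$ and vanishing near $\xi_c$, with $H(Z(\xi),c(\xi))<0$. Since $H=O(v)$ on the true orbit, $|w_v-c|$ is bounded away from zero on $[\xi_0,\xi_v]$.

Let $\theta_v$ be the continuous argument of $w_v-c$ that is close to zero at $\xi_0$. Put

$$\Theta(v)=\theta_v(\xi_v).$$

This is a continuous determination of $\arg w_v(\xi_v)$, and it is analytic on an interval $(0,v_0)$. We estimate it on three intervals.

- On $[\xi_0,\xi_f-\delta]$ we have $w_v\to w_l>0$, so $\theta_v\to0$.
- On $[\xi_f-\delta,\xi_f+\delta]$ the bound $|\theta_v'|\le C/v$ holds with $C$ independent of $\delta$. The contribution is at most $2C\delta/v$.
- On $[\xi_f+\delta,\xi_v]$ the curve $\Sigma$ encloses $c$. Hence $\theta_v+\psi$ changes by a bounded amount, and $\psi$ obeys (26).

Letting first $v\to0$ and then $\delta\to0$, we obtain

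$$v\Theta(v)\to-\Phi,\qquad\Phi=\int_{\xi_f}^{\xi_c}\frac{2\pi}{T}\,d\xi=4\pi\int_\Gamma\frac{|dZ|}{|\nabla\mathcal A|}. \tag{30}$$

The last equality follows from (24). Clearly $\Phi>0$. It is finite because the frozen motion has bounded speed and its orbits enclose the fixed area $\mathcal A_f$, so that $T$ is bounded below.

By (12), a fundamental soliton exists exactly when $\Theta(v)\in\pi/2+\pi\mathbb Z$. Since $\Theta$ is continuous and tends to $-\infty$, for every large $n$ we can choose $v_n$, with $v_n\to0$, such that

$$\Theta(v_n)=-\left(n+\tfrac12\right)\pi.$$

Equation (30) then gives (21). The solitons are analytic because they solve the polynomial system (6) with all $c_j\ne0$. This proves (a).

Statement (b) follows from the convergence of $Z_v$, the reflection symmetry and (29). Statement (c) holds because $\Theta$ is analytic and nonconstant. Theorem 2 is proved. ∎

### 3.6 The parameter range and the cuspon limit

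By (15), the function $G-\beta S^2$ decreases on $[0,S_{\rm cr}]$. At $S=4S_{\rm cr}/9$ it equals

$$\frac{4\Delta^2}{9\sigma}\left(\frac{25}{216}+\frac{125\Delta}{2187\kappa^2}-\frac{\sigma\mu}{\alpha\Delta}\right).$$

Since $25/216>1/9$ and $125/2187>1/18$, a sufficient condition for (20) is

$$18\sigma\mu\le\alpha\Delta\left(2+\Delta/\kappa^2\right). \tag{31}$$

At a given frequency, this holds for every $\kappa$ if $\sigma$ is small, and for every $\sigma$ if $\kappa$ is small.

Substituting $\mu=\Delta-(\omega_0-1)$ and minimizing over $\Delta>0$ shows that (31) holds throughout the lower gap when

$$\omega_0\ge1+\frac{\kappa^2\left[\max(0,\,9\sigma-\alpha)\right]^2}{18\alpha\sigma}. \tag{32}$$

**Corollary.** *Under condition (32), every frequency in either gap carries a continuous standing soliton or, failing that, infinitely many smooth moving solitons.*

For the Kerr medium, (32) reads $\omega_0\ge1+49\kappa^2/36$. Take, for instance, $\kappa=1/2$ and $\omega_0=3/2$. Every $\omega\le0.7$ in the lower gap satisfies $\Delta\le2\alpha S_{01}<\Delta_*$. At all these frequencies there is no continuous standing soliton, and there are infinitely many moving ones.

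Finally, fix a frequency in the cuspon region $S_{\rm cr}<S_{01}$ and let $\sigma\to0$. Theorem 2 applies for all small $\sigma$. From $G(S_f)=0$ we obtain $D_f^2\le6\sigma\mu^2/\beta$. Hence $S_f\to S_{\rm cr}$, and (17) gives $p_f=O(\sigma^{1/4})$. By (28), the width of the core is $O(\sigma^{1/4})$.

For $S<S_{\rm cr}$, the equation $K=0$ of the wing tends to

$$4p^2\left(1+\kappa^2/D\right)=2\mu S-\beta S^2,$$

which is the cuspon of Ref. [2]. Thus, on taking $n\to\infty$ and then $\sigma\to0$, the moving solitons approach the cuspon, with the cusp replaced by a narrow oscillatory layer. This establishes the picture suggested in Ref. [2], with the qualification that the fundamental solitons occur only at isolated velocities.

## 4 Conclusion

We have extended the soliton theory of the three-wave model from zero to nonzero velocity, and from small to arbitrary positive SPM. Continuous standing solitons occupy the whole upper gap and exactly the part $\Delta\ge\Delta_*$ of the lower gap. In the remaining part, subject to (20), there is an infinite sequence of smooth moving solitons with the velocity law (21). Moving solitons with finite velocity have been found in closed form, and the bound (4) excludes collapse.

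Several questions are not settled here. Theorem 2 does not cover folds with $S_f<4S_{\rm cr}/9$, nor slow solitons for $\sigma_3\le0$. It gives at least one velocity for each large $n$, without asserting uniqueness. Theorem 1 does not exclude standing solutions in which $U_3$ jumps. The dynamical stability of the moving solitons also remains to be determined.

## References

[1] A. B. Aceves and S. Wabnitz, Phys. Lett. A **141**, 37 (1989); D. N. Christodoulides and R. I. Joseph, Phys. Rev. Lett. **62**, 1746 (1989).

[2] R. Grimshaw, B. A. Malomed and G. A. Gottwald, *Cuspons, peakons and regular gap solitons between three dispersion curves*, arXiv:nlin/0203056; Phys. Rev. E **65**, 066606 (2002).

[3] A. R. Champneys and B. A. Malomed, *Moving embedded solitons*, arXiv:physics/9911043; A. R. Champneys, B. A. Malomed, J. Yang and D. J. Kaup, arXiv:nlin/0005056. For exact standing embedded solitons in coupled gratings, see A. Gubeskys and B. A. Malomed, arXiv:nlin/0310017.

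[4] B. A. Malomed, T. Wagenknecht, A. R. Champneys and M. J. Pearce, *Accumulation of embedded solitons in systems with quadratic nonlinearity*, arXiv:nlin/0505012.

[5] G. L. Alfimov, E. V. Medvedeva and D. E. Pelinovsky, *Hamiltonian systems with an infinite number of localized travelling waves*, arXiv:1309.0183.

[6] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Chapter 6.

[7] O. M. Kiselev and S. G. Glebov, Nonlinearity **16**, 327 (2003).

[8] A. Neishtadt, C. Simó, D. Treschev and A. Vasiliev, arXiv:math/0611468; K. U. Kristiansen, *Periodic orbits near a bifurcating slow manifold*, arXiv:1402.7189.

[9] R. H. Goodman, M. I. Weinstein and P. J. Holmes, J. Nonlinear Sci. **11**, 123 (2001).

[10] X. Cabré, E. Fontich and R. de la Llave, Indiana Univ. Math. J. **52**, 283 (2003).
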